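# Uniqueness, multiplicity, and nonlinear stability of atomic-molecular condensate droplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous mean-field theory of the self-trapped states (droplets) of a three-dimensional atomic-molecular Bose-Einstein condensate, for every detuning and all net-repulsive scattering strengths. Droplets exist exactly in an explicit interval of chemical potentials. Near its lower end, where the atom number is large, the droplet is *unique* and *nonlinearly stable for all times*. Uniqueness does not extend to the whole interval: under an explicit condition, compatible with the ⁸⁷Rb parameters used in earlier work, *two different droplets coexist* at the same chemical potential.

---

Molecular condensates can now be produced from atomic ones, and the coherent reaction between the two has been observed [1]. This reaction is the matter-wave counterpart of second-harmonic generation. It was predicted early on to bind an atomic-molecular Bose-Einstein condensate (AMBEC) without any trap [2].

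Cusack, Alexander, Ostrovskaya, and Kivshar [3] computed such droplets at zero detuning and inferred their stability from simulations. Vaughan *et al.* [4] added detuning in a variational and numerical study, keeping only atom-atom scattering. Wang, Preis, and Son [5] obtained the phase diagram of uniform matter, in which a self-bound liquid occupies a range of detunings, and studied finite clusters.

The rigorous results known to us concern other models. Luo *et al.* [6] treated attractive cubic terms with two separately fixed populations. Chen and Wang [7] recently proved that, *without* cubic terms, the positive state is unique and nondegenerate for all parameters. Large droplets of a single scalar equation are understood [8], but that theory rests on scalar uniqueness theorems.

This Letter treats the full model, with all three scattering terms. We determine the existence domain, prove that large droplets are unique, and show that the uniqueness theorem of Ref. [7] becomes false when net-repulsive scattering is added. We then prove nonlinear stability and justify the release from a trap proposed in Ref. [3]. The two results on uniqueness are the main new findings. The uniform-matter calculation in Theorem 1 is of the kind made in Refs. [2,5], and we claim no novelty for it.

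In the units of Ref. [3], with the trap removed and the detuning phase absorbed into $\psi_m$, the equations are

$$
\begin{aligned}
i\partial_t\psi_a&=-\tfrac12\Delta\psi_a+\chi\psi_a^*\psi_m+(U_{aa}|\psi_a|^2+U_{am}|\psi_m|^2)\psi_a,\\
i\partial_t\psi_m&=-\tfrac14\Delta\psi_m-\delta\psi_m+\tfrac{\chi}{2}\psi_a^2+(U_{mm}|\psi_m|^2+U_{am}|\psi_a|^2)\psi_m .
\end{aligned}\tag{1}
$$

We assume $\chi,U_{aa},U_{mm}>0$ and $U_{am}>-\sqrt{U_{aa}U_{mm}}$. This covers the net-repulsive regime of Ref. [3] and every $U_{am}\ge0$.

Put $\Psi=(u,v)=(2\sqrt2\chi\psi_a,-2\chi\psi_m)$ and $n=|u|^2+4|v|^2$. In units of $(8\chi^2)^{-1}$, the conserved atom number is $N=\int n$, and the conserved energy $E$ is given by

$$E-\mu N=T-P_\mu,\qquad T=\tfrac12\int|\nabla\Psi|^2,\qquad P_\mu=-\int W_\mu(\Psi),$$

$$W_\mu=\tfrac\alpha2|u|^2+\tfrac\beta2|v|^2-\tfrac12\mathrm{Re}(u^{*2}v)+\tfrac{g_1}4|u|^4+\tfrac{g_2}4|v|^4-\tfrac g2|u|^2|v|^2 .$$

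Here

$$\alpha=-2\mu,\quad \beta=-8\mu-4\delta,\quad g_1=\frac{U_{aa}}{4\chi^2},\quad g_2=\frac{U_{mm}}{\chi^2},\quad g=-\frac{U_{am}}{2\chi^2}.$$

Since $g<\sqrt{g_1g_2}$, the quartic part of $W_\mu$ is positive definite.

A real stationary state $(e^{-i\mu t}u,e^{-2i\mu t}v)$ has a profile $Q=(u,v)$ that solves $\Delta Q=\nabla W_\mu(Q)$, that is,

$$
\begin{aligned}
-\Delta u+\alpha u-uv+g_1u^3-guv^2&=0,\\
-\Delta v+\beta v-\tfrac12u^2+g_2v^3-gu^2v&=0 .
\end{aligned}\tag{2}
$$

A *droplet* is an $H^1$ solution with $u,v>0$ and $\mu<\mu_{\rm th}\equiv\min(0,-\delta/2)$, so that $\alpha,\beta>0$. These are the untrapped out-of-phase states of Ref. [3]. They are smooth and decay exponentially. Every $H^1$ solution obeys the Pohozaev identity

$$T=3P_\mu .\tag{3}$$

At the maximum of $v$, Eq. (2) gives $1+2gv>0$. A droplet therefore takes its values in the convex region $\{u>0,\ v>0,\ 1+2gv>0\}$, where

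$$\partial_u\partial_vW_\mu=-u(1+2gv)<0.$$

The system is thus *cooperative for either sign of $U_{am}$*. By Busca and Sirakov [9], a positive decaying solution of a strictly cooperative system, whose Hessian at the origin is diagonal and positive, is radial with $Q'(r)<0$ for $r>0$. (For $g<0$, first modify $W_\mu$ above the maximum of $v$.) We center droplets at the origin and read vector inequalities componentwise.

The function $\mathcal H=\frac12|Q'|^2-W_\mu(Q)$ satisfies $\mathcal H'=-2|Q'|^2/r$ and vanishes at infinity. Hence

$$0<\mathcal H(r)\le-W_\mu(Q(0)).\tag{4}$$

We begin with the existence domain. Let $y$ be the fraction of atoms bound in molecules. Minimizing the energy per atom of uniform matter over the density gives

$$\mu_*=-\max_{0\le y\le1}\left\{\frac{\delta y}{2}+\frac{\chi^2y(1-y)^2}{4U_{aa}(1-y)^2+4U_{am}y(1-y)+U_{mm}y^2}\right\}.\tag{5}$$

Thus $W_\mu$ takes negative values exactly when $\mu>\mu_*$.

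**Theorem 1.** *A droplet with chemical potential $\mu$ exists if and only if $\mu_*<\mu<\mu_{\rm th}$. This interval is nonempty if and only if $\delta_-<\delta<\delta_+$, where*

$$\delta_-=-\frac{\chi^2/2}{U_{aa}-[\min(U_{am},0)]^2/U_{mm}},\qquad \delta_+=\frac{\chi^2/2}{U_{am}+\sqrt{U_{aa}U_{mm}}}.\tag{6}$$

*Proof.* Equation (3) forces $\mu>\mu_*$.

For the converse we follow Ref. [10] and maximize $P_\mu$ under the constraint $T\le1$. The supremum is positive, as a wide plateau followed by a dilation shows. The bound $-W_\mu\le-c|Q|^2+C|Q|^6$ and Sobolev's inequality make it finite, and make maximizing sequences bounded in $H^1$.

Put $p(v)=v+gv^2$, so that the coupling term is $-\frac12u^2p(v)$. Take absolute values, truncate $v$ at $-1/(2g)$ if $g<0$, and pass to symmetric decreasing rearrangements. None of these steps raises $T$ or lowers $P_\mu$, because $p$ increases on the remaining range. The radial embeddings of $H^1$ in $L^3$ and $L^4$ are compact, so Fatou's lemma gives a maximizer.

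The maximizer has $T=1$, and the dilate that satisfies (3) solves (2). Since $P_\mu>0$, both components are nonzero. They are positive by the maximum principle.

It remains to decide when $W_{\mu_{\rm th}}$ is negative somewhere. For $v>0$,

$$\widetilde W(v)\equiv\min_uW_\mu=\tfrac\beta2v^2+\tfrac{g_2}4v^4-\frac{(p(v)-\alpha)_+^2}{4g_1}$$

has the sign of

$$\rho(v)=v\sqrt{2g_1\beta+g_1g_2v^2}-v-gv^2+\alpha .\tag{7}$$

If $\delta>0$, then $(\alpha,\beta)=(\delta,0)$ at $\mu_{\rm th}$, and $\rho$ is negative somewhere exactly when $4\delta(\sqrt{g_1g_2}-g)<1$. If $\delta\le0$, then $(\alpha,\beta)=(0,-4\delta)$, and the condition is

$$-8g_1\delta<\sup_{v>0}\left[(1+gv)_+^2-g_1g_2v^2\right]=\left(1-\frac{g_+^2}{g_1g_2}\right)^{-1}.$$

These two conditions are (6). ∎

The proof maximizes the dilation-invariant quotient $J=P_\mu/T^3$. By (3), a droplet has $J=1/(3T^2)$ and action $E-\mu N=\frac23T$. The maximizers therefore correspond exactly to the droplets of *least action*.

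**Table 1.** Values of (5) and (6) for the ⁸⁷Rb parameters of Ref. [3]: $U_{aa}=0.062$, $U_{mm}=0.12$, $\chi=1.09$. Both values of $U_{am}$ lie in the range $-0.084\pm0.07$ quoted there.

| $U_{am}$ | $\delta_-$ | $\delta_+$ | $\mu_*$ at $\delta=0$ | Condition (11) below |
|---|---|---|---|---|
| $-0.054$ | $-15.8$ | $18.4$ | $-4.0$ | fails |
| $-0.085$ | $-332$ | $473$ | $-97$ | holds |

Next we classify all droplets near the lower end of the interval. The proof identifies a unique uniform liquid $Q_*=(u_*,v_*)$, of density $n_*$, and a unique planar wall $q(x)$ between liquid and vacuum. We write $\sigma=\int|q'|^2dx$ for the surface tension and define the radius $R$ of a droplet by $u(R)=u_*/2$.

**Theorem 2.** *Let $\delta_-<\delta<\delta_+$. There is $\mu_1>\mu_*$ such that each $\mu\in(\mu_*,\mu_1)$ has exactly one droplet $Q_\mu$, up to translation. It depends smoothly on $\mu$, and $dN/d\mu<0$. As $\mu\downarrow\mu_*$,*

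$$R\sim\frac{2\sigma}{n_*(\mu-\mu_*)},\qquad N\sim\frac{4\pi}3n_*R^3,\qquad E-\mu_*N\sim4\pi\sigma R^2 .\tag{8}$$

*Proof. (i) The liquid.* The function $W_*\equiv W_{\mu_*}$ is nonnegative. It has a zero other than the origin, because $\mu_*<\mu_{\rm th}$. In the positive quadrant such a zero satisfies $\rho(v)=0$ and $g_1u^2=p(v)-\alpha>0$. Now $\rho\ge0$ and

$$\rho'''=12g_1^3g_2\beta^2\,(2g_1\beta+g_1g_2v^2)^{-5/2}>0 .$$

Two zeros of $\rho$ would both be double, which Rolle's theorem excludes. At the single zero $\rho''>0$, since otherwise $\rho$ would change sign. So $Q_*$ is unique.

The Hessian at $Q_*$ is positive definite. Indeed, its $uu$ entry is $2g_1u_*^2$, and its Schur complement $\widetilde W''$ is a positive multiple of $\rho''$. The equation $\partial_vW_*=0$ gives $1+2gv_*>0$, so the off-diagonal entry is negative.

*(ii) Comparison.* The lowest eigenvector $\xi$ of this Hessian is positive, and the Hessian at the origin is diagonal and positive. Hence there are small squares $B_0=[0,\eta]^2$ and $B_*$, the latter centered at $Q_*$, on which

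$$(\nabla^2W_\mu)\,\xi\ge c\,\xi,\qquad c>0,$$

for all $\mu$ near $\mu_*$.

On a domain $\mathcal O$, let $A(x)$ be an average of Hessians at points of one of these squares. Let $D$ vanish at infinity, and let $m,m'\ge0$. Then:

> **(C)** If $(-\Delta+A)D\ge-m\xi$ in $\mathcal O$ and $D\ge-m'\xi$ on $\partial\mathcal O$, then $D\ge-\max(m/c,m')\,\xi$ in $\mathcal O$.

To see this, suppose that $\min_iD_i/\xi_i$ has a negative interior minimum $-t$, attained by component $i$. At that point $-\Delta D_i\le0$ and $(AD)_i\le-t(A\xi)_i\le-tc\xi_i$. Hence $t\le m/c$.

The difference of two solutions satisfies $(-\Delta+A)D=0$, with $A$ averaged over the segment joining them. By the strong maximum principle, ordered positive solutions are strictly ordered or equal.

*Two different droplets with the same $\mu$ cannot be ordered.* We use the sliding method [11]. Suppose $\tilde Q\ge Q$, and translate $\tilde Q$ along a line up to the last shift that preserves the inequality. This shift is finite because $\tilde Q$ decays. The translate differs from $Q$, so it is strictly larger. After a small further shift it is still larger on a big ball, and by (C) also outside. This is a contradiction.

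*(iii) The wall.* Take any droplets with $\mu\downarrow\mu_*$. The set $\{W_\mu<0\}$ shrinks to $Q_*$, so (4) gives $Q(0)\to Q_*$ and $\mathcal H\to0$ uniformly. Continuous dependence on $Q(0)$ gives $R\to\infty$.

Along a subsequence, $Q(R+x)$ converges in $C^2_{\rm loc}$ to a nonincreasing function $q$ with

$$q''=\nabla W_*(q),\qquad \tfrac12|q'|^2=W_*(q),\qquad q_1(0)=u_*/2 .$$

Its limits at $\mp\infty$ are zeros of $W_*$, so they are $Q_*$ and $0$. The strong maximum principle gives first $q_1>0$ and then $z\equiv-q'>0$.

The wall is unique, as is usual for cooperative fronts [11]. Given two walls $q,\tilde q$, choose $K$ so that both lie inside $B_*$ for $x\le-K+1$, and inside $B_0$ for $x\ge K-1$. Pick $K'>K$ with $q(K')<\tilde q(K)$, and then $h$ so large that $\tilde q(K'-h)>q(-K)$. Monotonicity gives

$$\tilde q(x-h)>q(x)\quad\text{on }[-K,K']\cup[K',K+h],\tag{9}$$

and (C) extends the ordering to the whole line. Now decrease $h$ as far as the ordering allows. As in (ii), the two walls then coincide.

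Consequently, for $\mu$ near $\mu_*$, every droplet lies in $B_*$ for $r\le R-K$ and in $B_0$ for $r\ge R+K$. Comparison with $C\xi e^{-\sqrt c(r-R)}$ gives uniform exponential decay outside. Thus

$$N\sim\tfrac{4\pi}3n_*R^3,\qquad 2\int_0^\infty rn\,dr\sim n_*R^2 .$$

*(iv) Small perturbations move the wall.* Put $\|D\|=\sup_x\max_i|D_i|/\xi_i$. Along a sequence $\mu\downarrow\mu_*$, let $Q,\tilde Q$ be droplets, possibly equal, with $\tilde R-R\to0$. Let $A$ be the Hessian averaged between them. Suppose that $D$ is radial and decaying, with $\|D\|=1$ and $\|(-\Delta+A)D\|\to0$.

We claim that a subsequence satisfies $D(R+\cdot)\to\kappa z$ locally uniformly, with $\kappa\ne0$.

By (C) applied to $\pm D$, the norm is attained in the layer $|r-R|\le K$. A subsequence therefore converges to a bounded nonzero solution $d$ of $d''=Md$, where $M=\nabla^2W_*(q)$. Since also $z''=Mz$, the functions $f_i=d_i/z_i$ satisfy, for every cutoff $\zeta$,

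$$\int\Big[\sum_iz_i^2\,|(\zeta f_i)'|^2+|M_{12}|\,z_1z_2\,\zeta^2(f_1-f_2)^2\Big]dx=\int|\zeta'|^2|d|^2dx .$$

The right side tends to zero as the cutoff is dilated [12]. So $f_1=f_2$ is constant, which proves the claim.

If $(-\Delta+A)D=0$ exactly, then $D$ eventually has one sign in the layer. By (C), it has that sign everywhere.

*(v) Uniqueness.* Suppose that different droplets $Q,\tilde Q$ exist along a sequence $\mu\downarrow\mu_*$. We may assume $\tilde R-R\to h\in[0,\infty]$.

If $h>0$, then eventually $\tilde Q>Q$ on $[R-K,\tilde R+K]$. For finite $h$ this follows from $q'<0$, and for $h=\infty$ from the comparison of values that gave (9). By (C), the droplets are ordered everywhere. If $h=0$, they are ordered by (iv), applied to their normalized difference. Both cases contradict (ii).

*(vi) The branch.* Let $L=-\Delta+\nabla^2W_\mu(Q)$ and $Z=-Q'>0$. Differentiating the radial equation gives $LZ=-2Z/r^2$.

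For $\mu$ near $\mu_*$, a nonzero radial $D\in\ker L$ would have one sign by (iv). This contradicts $0=\int Z\cdot LD=-2\int Z\cdot D/r^2$. So the Fredholm operator $L$ is invertible on radial functions, and the implicit function theorem gives a smooth local branch in $H^2$. Its members are positive on a large ball by continuity, and outside it by the maximum principle. By uniqueness, this branch is $Q_\mu$.

The derivative $\dot Q=\partial_\mu Q_\mu$ solves $L\dot Q=F\equiv(2u,8v)$. Pairing with $Z$ gives

$$-2\int_0^\infty Z\cdot\dot Q\,dr=2\int_0^\infty rn\,dr\sim n_*R^2 .$$

The measure $Z\,dr$ has bounded mass, and its mass far from $R$ is uniformly small. Hence $\|\dot Q\|\ge c'R^2\to\infty$. Applying (iv) to $\dot Q/\|\dot Q\|$ and using the last identity again, we get

$$R^{-2}\dot Q(R+x)\to-\frac{n_*}{2\sigma}\,z(x)\quad\text{locally uniformly}.\tag{10}$$

The layer therefore contributes at most $-c''R^4$ to $dN/d\mu=\int F\cdot\dot Q$, with $c''>0$. Outside the layer, (C) gives $\dot Q\le C\xi$. Since $F>0$, that region contributes at most $CR^3$. Thus $dN/d\mu<0$.

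Finally, differentiating $u(R)=u_*/2$ and using (10) gives $d(R^{-1})/d\mu\to n_*/(2\sigma)$. Integrating this relation, and then $dE=\mu\,dN$, yields (8). ∎

One might expect uniqueness to persist up to $\mu_{\rm th}$, as it does without scattering [7]. It does not. At $\delta=-\chi^2/(2U_{aa})$, the attraction mediated by molecules cancels the two-body repulsion between atoms. The leading remainder is a three-body attraction, which is scale invariant in three dimensions, so the next term decides the outcome. Related multiplicity near this critical power is known for scalar equations [13].

**Theorem 3.** *Suppose that $U_{am}<0$ and*

$$U_{am}^2<U_{aa}U_{mm}<4|U_{am}|\,(|U_{am}|-U_{aa}).\tag{11}$$

*Then every neighborhood of $(\mu,\delta)=(0,-\chi^2/2U_{aa})$ contains a point with two different least-action droplets. It also contains a nonempty open set on which there are at least two droplets, not translates of each other.*

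*Proof.* Use $(\alpha,\beta)$ as parameters. The special point is $(0,\beta_1)$, with $\beta_1=1/(2g_1)$, and there

$$W=\frac{\beta_1}2\Big(v-\frac{u^2}{2\beta_1}\Big)^2-\frac g2u^2v^2+\frac{g_2}4v^4 .$$

Put

$$J_S=\frac g{8\beta_1^2}\,\sup_f\frac{\int f^6}{\big(\frac12\int|\nabla f|^2\big)^3}.$$

The supremum is attained by $f=(1+r^2)^{-1/2}$ [14].

Let $\alpha\ge0$, $\beta\ge\beta_1$, and $|u|\le a$, with $ga^2<\beta_1$. Dropping the $v^4$ term and optimizing over $v$ gives

$$-W\le\frac{g\,u^6}{8\beta_1^2(1-ga^2/\beta_1)},\qquad\text{so}\qquad J\le J_a\equiv\frac{J_S}{1-ga^2/\beta_1}.\tag{12}$$

At the special point, a trial state exceeds $J_S$. Parametrize the curve $v=u^2/(2\beta_1)+gu^4/(2\beta_1^2)$ by its arc length $s=u+u^3/(6\beta_1^2)+O(u^5)$. Along it,

$$-W=\frac g{8\beta_1^2}\,s^6+\frac{8\beta_1g^2-g_2-8g}{64\beta_1^4}\,s^8+O(s^{10}).$$

The second inequality in (11) says precisely that the $s^8$ coefficient is positive. Since $|\nabla Q|=|\nabla s|$, the choice $s=\tau f$ gives $J>J_S$ for small $\tau$. So does the compactly supported choice $s=(\tau f-\tau')_+$ for small $\tau'$.

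We can therefore fix $a>0$, $J'>J_a$, and $\eta>0$ such that $\max J>J'$ throughout

$$\mathcal R=\{0<\alpha<\eta,\ |\beta-\beta_1|<\eta\}.$$

Least-action droplets in $\mathcal R$ have $T\le(3J')^{-1/2}$, and they are uniformly bounded by (4). Any sequence of them has a subsequence converging in $C^2_{\rm loc}$. The limit is a nonincreasing radial solution in $L^6$, with $\mathcal H\ge0$ and $T\le\liminf T$. We draw three conclusions about least-action droplets.

- **For $\beta\ge\beta_1$ they have $u(0)>a$.** This follows from (12).

- **For fixed $\beta<\beta_1$ and small $\alpha$ they have $u(0)<a$.** Take $u=\tau\phi$, with $\phi$ of compact support, and $v=u^2/(2\beta)$. At $\alpha=0$ this trial state has $J$ of order $\tau^{-2}$. Hence $\max J\to\infty$ and $T\to0$ as $\alpha\to0$, so the droplets tend to zero.

- **If $\eta$ is small, none has $u(0)=a$.** Otherwise we obtain a limit at the special point with $u(0)=a$ and $0<T\le(3J')^{-1/2}$. Integrate the identity $(r^3\mathcal H)'=-r^2(\frac12|Q'|^2+3W)$, and use $\mathcal H\ge0$ and (12). This gives $T\le3J_aT^3$, which contradicts $J'>J_a$.

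Let $\mathcal R_-$ and $\mathcal R_+$ be the sets of parameters at which some least-action droplet has $u(0)<a$ and $u(0)>a$, respectively. They are nonempty and cover $\mathcal R$.

Both are closed in $\mathcal R$. Indeed, at a point of $\mathcal R$ the limit described above is nonzero by (4), so it is a droplet. It has least action because $\max J$ is lower semicontinuous in the parameters. Since $\mathcal R$ is connected, $\mathcal R_-$ and $\mathcal R_+$ intersect. This proves the first assertion.

At a common point, normalize the least-action droplets by dilation to $T=1$. They form two disjoint nonempty sets $\mathcal M_\pm$, compact in $L^4$. Choose disjoint closed $L^4$ neighborhoods of these sets. For nearby parameters, maximize $P_\mu$ over the nonnegative radial pairs with $T\le1$ in each neighborhood. The maxima are attained, by the compactness used in Theorem 1.

As the parameters approach the common point, these maximizers form maximizing sequences for the original problem. They therefore approach $\mathcal M_\pm$ and lie in the interiors of the neighborhoods. The sign constraint is inactive, because taking absolute values does not lower $P_\mu$. After dilation, they give two different droplets. ∎

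We turn to stability. A *ground state* minimizes $E$ at fixed $N$, and $e(N)$ denotes the infimum. A set of states is *stable* if all initial data sufficiently close to it in $H^1$ remain, for all times, within any prescribed $H^1$ distance of it. No symmetry is imposed on the perturbation.

The *orbit* of a droplet consists of the states $(e^{i\theta}u,e^{2i\theta}v)(\cdot-y)$. Write $P_{\rm th}=P_{\mu_{\rm th}}$ and define

$$N_c=\inf\left\{N(\Psi)\,[T(\Psi)/P_{\rm th}(\Psi)]^{3/2}:\ P_{\rm th}(\Psi)>0\right\}.$$

This number is finite exactly when $\delta_-<\delta<\delta_+$.

**Theorem 4.** *(a) A ground state with $N>0$ exists if and only if $N\ge N_c$, and $N_c=0$ exactly when $\delta=0$. Every ground state lies in the orbit of a droplet. For $N>N_c$ the set of ground states is stable.*

*(b) Let $\delta_-<\delta<\delta_+$. For all sufficiently large $N$, the ground states form a single orbit, that of a droplet $Q_\mu$ of Theorem 2. The orbit of every $Q_\mu$ with $\mu$ close to $\mu_*$ is stable.*

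*(c) At $\delta=0$, the ground states also form a single stable orbit for all sufficiently small $N$.*

*Proof.* (a) We use concentration compactness [15]. Put $\tilde E=T-P_{\rm th}$. By dilation,

$$\varepsilon(N)\equiv\frac{e(N)}N-\mu_{\rm th}=\inf_{N(\Psi)=1}\left[N^{-2/3}T-P_{\rm th}\right].$$

This function is continuous, being concave in $N^{-2/3}$, and it is nonincreasing. Spreading out the species with the lower threshold shows that $\varepsilon\le0$. Moreover, $\varepsilon<0$ exactly when $N>N_c$. Below $N_c$ every state has $\tilde E>0$, so there is no minimizer.

At $\delta=0$, scaling the amplitude of a positive pair to zero gives $N_c=0$. For $\delta\ne0$, completing a square gives $-W_{\mu_{\rm th}}\le C\min(|\Psi|^4,1)$. The Gagliardo-Nirenberg inequalities then yield

$$P_{\rm th}\le CN^{2/3}T,\qquad P_{\rm th}\le CN^{1/2}T^{3/2}.\tag{13}$$

The first of these shows that $N_c>0$.

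Let $N>N_c$. A minimizing sequence $\Psi_j$ is bounded in $H^1$, because $T\le E-\mu_*N$. Its $L^3$ norm stays away from zero, because $\varepsilon(N)<0$. After translations, a subsequence therefore has a weak limit $\Psi\neq0$ [15], with atom number $N_1\le N$.

By the Brezis-Lieb lemma [16], $\tilde E$ and $N$ split asymptotically between $\Psi$ and $\Psi_j-\Psi$. For large $j$ the remainder has $\tilde E\ge\varepsilon(N)\,N(\Psi_j-\Psi)$. Hence $\tilde E(\Psi)\le\varepsilon(N)N_1$.

If $N_1<N$, dilating $\Psi$ to atom number $N$ would strictly lower its energy per atom, which is impossible. So $N_1=N$. The convergence is then strong in $L^2$ and $L^4$, and by convergence of the energy it is strong in $H^1$.

For $N=N_c>0$, apply the same argument to ground states with $N\downarrow N_c$. They satisfy $T\le P_{\rm th}$, so the second bound in (13) keeps $T$ and $P_{\rm th}$ away from zero.

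If $\Psi$ is a ground state, so is $(|u|,|v|)$, which therefore solves (2). Equation (3) gives

$$\mu N=e(N)-\tfrac23T<\mu_{\rm th}N.\tag{14}$$

As in Theorem 1, this solution is positive, so it is a droplet. Equality of the kinetic energies makes both phases of $\Psi$ constant. Equality of the coupling terms gives $\arg v=2\arg u$.

The nonlinearity of (1) is energy subcritical, so the equations are locally well posed in $H^1$ and conserve $E$ and $N$ [17]. The bound $T\le E-\mu_*N$ makes solutions global. If stability failed, there would be states at a fixed distance from the ground states, with atom numbers tending to $N$ and energies tending to $e(N)$. After normalization they would form a minimizing sequence, contradicting the compactness just proved.

(b) Wide plateaus of height $Q_*$ show that $e(N)/N\to\mu_*$. By (14), all ground states with large $N$ have $\mu<\mu_1$, so they lie on the branch $Q_\mu$. On this branch $N(\mu)$ is strictly decreasing and tends to infinity as $\mu\downarrow\mu_*$. Each large $N$ therefore selects exactly one $\mu$, and every $\mu$ close to $\mu_*$ is selected.

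(c) Write a centered ground state as $Q(x)=N^2\hat Q(Nx)$. Then $\hat Q$ is a ground state of unit atom number for the couplings $N^2(g_1,g_2,g)$. As $N\to0$, these states form a minimizing sequence for the model without cubic terms, and the compactness argument in (a) applies. Subsequences converge in $H^1$, with $\mu/N^2$ tending to a negative limit, and then in $H^2$ by the equation.

It follows that $\check Q(x)=\alpha^{-1}Q(x/\sqrt\alpha)$ tends to a positive radial solution of

$$-\Delta u+u=uv,\qquad -\Delta v+4v=\tfrac12u^2 .$$

By Theorem 1.1 of Ref. [7], this solution is unique and its linearization has no radial kernel. Now $\check Q$ solves the same system with the added couplings $\alpha(g_1,g_2,g)$. By the implicit function theorem it lies on a single smooth curve $\check Q_\alpha$. On this curve, $N=\alpha^{1/2}N(\check Q_\alpha)$ is strictly increasing for small $\alpha$, so $N$ determines the state. ∎

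Theorem 4 also settles the release of a ground state from a weak trap. Add the trap energy $\omega^2\int r^2(\frac12|u|^2+2\Omega^2|v|^2)$, where $\Omega>0$ is the ratio of the trap frequencies. Confinement provides compactness, so a trapped ground state $\Psi_\omega$ exists for each $N$.

Let $N>N_c$. Using a free ground state as a trial state gives $E(\Psi_\omega)\le e(N)+C\omega^2$, and $E$ is conserved once the trap is switched off. By the compactness in Theorem 4, the distance of the released condensate from the set of free ground states tends to zero with $\omega$, *uniformly for all later times*. For large $N$, it stays near one droplet, up to position and phase.

These results concern the lossless mean-field equations, and three questions remain open within that model. We have not estimated $\mu_1$. For intermediate $N$, we have proved stability of the set of ground states, but not that this set is a single orbit. We have also not determined the stability of the coexisting states in Theorem 3.

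In conclusion, the large AMBEC droplet is unique and nonlinearly stable throughout the detuning window (6), for all net-repulsive interactions. Its size and energy follow the liquid-drop laws (8). Near the continuum threshold the situation can differ: under condition (11), atom-molecule attraction produces several droplets with the same chemical potential, which cannot happen with parametric coupling alone.
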